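\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the realization theorem]{A short proof of the
realization theorem for finitely generated refinement monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara, Bosa and Pardo proved that the monoid of an adaptable separated graph,
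and hence every finitely generated conical refinement monoid, is the monoid
$\V(R)$ of a von Neumann regular algebra $R$ over any prescribed field. We give
a short proof that uses only textbook module theory. The algebra is built one
prime at a time, by gluing germs of homomorphisms over a polynomial ring or a
completed path algebra to the regular algebra already constructed. An index
count computes the new monoid.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The finitely generated projective right modules over a unital ring $R$, taken up
to isomorphism, form a commutative monoid $\V(R)$ under direct sum. When $R$ is
(von Neumann) regular, $\V(R)$ is a conical refinement monoid, and Goodearl
\cite{directsum} asked which monoids occur in this way. An example of size
$\aleph_2$ due to Wehrung \cite{Weh} shows that some conical refinement monoids
do not. The aim of this paper is to give a short proof that all the finitely
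generated ones do.

Ara and Brustenga \cite{AB} realized the monoids of row-finite graphs. These do
not include $\langle p,a,b\mid p=p+a=p+b\rangle$ \cite{APW}, which Ara
\cite{Ara10} realized together with the other monoids attached to finite posets.
Ara, Bosa and Pardo then showed that every finitely generated conical refinement
monoid comes from an \emph{adaptable separated graph} \cite{ABP}, and proved the
following two theorems \cite[Theorems A and B]{ABP20}.

\begin{thmx}\label{ThmA}
For every adaptable separated graph $(E,C)$ and every field $K$ there is a
regular $K$-algebra $Q$, with orthogonal idempotents $v$ indexed by $E^0$, such
that the natural map $M(E,C)\to\V(Q)$, $a_v\mapsto[v]$, is a well-defined
isomorphism.
\end{thmx}

\begin{thmx}\label{ThmB}
For every finitely generated conical refinement monoid $M$ and every field $K$
there is a unital regular $K$-algebra $R$ with $\V(R)\cong M$.
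\end{thmx}

The proof in \cite{ABP20} defines an algebra by generators, relations and
universal localization. It covers the graph by one whose components form a
forest, treats that case by pullbacks under a condition on $K_1$, and returns to
the original graph by crowned pushouts. Ara, Bosa, Cantier, Pardo and Vilalta
\cite{ABCPV} have recently extended Theorem~\ref{ThmB} to countable super
adaptable monoids, along the same general plan.

We construct different algebras, and use none of these steps and none of the
realization or structure theorems just quoted. Both theorems follow by induction
from one closure property. Let $N$ be a commutative monoid. A \emph{free
extension} of $N$ is a monoid
\[
\langle N,\ p\mid p=p+c_i\ \ (i\in\Lambda)\rangle,
\]
where $(c_i)_{i\in\Lambda}$ is a countable (possibly finite or empty) family in
$N$. A \emph{graph extension} of $N$ is a monoid
\[
\Big\langle N,\ a_v\ (v\in E^0)\ \Big|\
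a_v=c_v+\sum_{s(e)=v}a_{r(e)}\ \ (v\in E^0)\Big\rangle,
\]
where $E$ is a nonempty strongly connected row-finite graph and $c_v\in N$.

\begin{thmx}\label{ThmC}
Let $L$ be an infinite field and $R$ a unital regular $L$-algebra. Every free
extension and every graph extension of $\V(R)$ is isomorphic to $\V(R')$ for
some unital regular $L$-algebra $R'$.
\end{thmx}

No finiteness or cancellation hypothesis is placed on $\V(R)$. For instance, two
applications of Theorem~\ref{ThmC}, starting from $R=0$, realize the monoid
$\langle a,b_1,b_2,\dots\mid a=a+b_i,\ b_i=b_{i+1}+b_1\rangle$ singled out in
the introduction of \cite{ABCPV}. We do not reprove the general theorem of that
memoir.

\subsection*{Presentation of the techniques}
The method can be seen in the example $\langle p,a,b\mid p=p+a=p+b\rangle$. Let
$O_0$ and $O_1$ be the localizations of $L[z]$ at the points $0$ and $1$.
Consider the ring of triples $(f,g_0,g_1)$, where $f\in L(z)$ and $g_i$ is a
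linear operator on $O_i$ that agrees with multiplication by $f$ on some
$(z-i)^nO_i$. Multiplication by $z$ is bijective on $O_1$, and injective with
one-dimensional cokernel on $O_0$. This gives $p=p+a$, and $z-1$ gives $p=p+b$.
In \cite{Ara10,ABP20} the relations at a free prime are carried by different
variables. Here they are carried by different points of one line. All these
points have residue field $L$, so the ground field stays fixed throughout the
induction.

After the preliminaries, the paper has three steps.

(1) Section~\ref{sect:algebras} turns the example into a general construction.
We glue germs of homomorphisms over an algebra $H$ to the modules over $R$, show
that every morphism of the resulting category splits, and compute its monoid.

(2) In Section~\ref{sect:blocks} we take for $H$ a polynomial ring, and then a
completed path algebra. This proves Theorem~\ref{ThmC}, and
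Theorem~\ref{ThmA} follows by removing one component of the graph at a time.

(3) Section~\ref{sect:monoids} shows, directly from the refinement axiom, that a
nonzero finitely generated conical refinement monoid is a free or graph extension
of any maximal order-ideal. This proves Theorem~\ref{ThmB} without \cite{ABP}.

Several ingredients have earlier sources. Germs on submodules of finite
codimension are morphisms in a quotient category in the sense of Gabriel
\cite{Gabriel}; for free algebras they give the fc-localization of Rosenmann and
Rosset \cite{RR}. The gluing is an algebraic form of Busby's description of
extensions as pullbacks \cite{Busby}. Regular Toeplitz algebras appear in
\cite{MM,Ara10}, and the functors of Section~\ref{sect:blocks} are modelled on
the representation in \cite[Section 2.3]{ABP20}. The use of noncommutative power
series to produce regular rings comes from \cite{AGP,AB}. The division of primes
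into free and regular ones in Section~\ref{sect:monoids} is that of
\cite{Brook,AP16}, and infinite graphs are used to present groups in
\cite{Szy,AP17}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Commutative monoids}
Monoids are commutative and written additively, and $x\le y$ means that $y=x+z$
for some $z$. A monoid is \emph{conical} if $x\le0$ implies $x=0$. It is a
\emph{refinement monoid} if, for every equality of finite sums
$\sum_ix_i=\sum_jy_j$, there is a matrix $(z_{ij})$ with row sums $x_i$ and
column sums $y_j$. (By induction, it is enough to require this for sums of two
terms.) An \emph{order-ideal} is a submonoid $N$ such that $x\le y\in N$ implies
$x\in N$. An element $u$ is an \emph{order-unit} if every element lies below a
multiple of $u$. We write $\langle N,\ X\mid\text{relations}\rangle$ for the
direct sum of $N$ and the free commutative monoid on $X$, divided by the
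congruence that the relations generate.

\subsection{Adaptable separated graphs}
A graph $E$ has vertex set $E^0$, edge set $E^1$, and source and range maps
$s,r$. It is \emph{row-finite} if each $s^{-1}(v)$ is finite. A \emph{finitely
separated graph} $(E,C)$ is a graph with, for each vertex $v$, a partition $C_v$
of $s^{-1}(v)$ into nonempty finite sets. Its monoid \cite{AG12} is
\[
M(E,C)=\Big\langle a_v\ (v\in E^0)\ \Big|\
a_v=\sum_{e\in X}a_{r(e)}\ \ (v\in E^0,\ X\in C_v)\Big\rangle .
\]
The strongly connected components of $E$ are partially ordered, with paths
running downwards.

\begin{definition}[{\cite[Definition 1.4]{ABP20}}]
A finitely separated graph is \emph{adaptable} if it has finitely many strongly
connected components, each of one of the following two kinds.
\begin{enumerate}
\item \emph{Free}: the component is a single vertex $v$. If it is minimal, $v$
emits no edges. Otherwise $C_v$ is finite, and each $X\in C_v$ consists of one
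loop and at least one edge to a lower component.
\item \emph{Regular}: every vertex $v$ of the component has $|C_v|=1$ and emits
at least two edges that stay in the component.
\end{enumerate}
\end{definition}

\subsection{Rings and algebras}
Modules are right modules. A ring $R$ is \emph{regular} if $x\in xRx$ for all
$x\in R$. Over a unital regular ring, finitely generated submodules of
projective modules are direct summands, and finitely generated projective
modules have regular endomorphism rings \cite[Theorems 1.11 and 1.7]{vnrr}. For
a ring $Q$ without unit, $\V(Q)$ is the monoid of equivalence classes of
idempotents in $\bigcup_nM_n(Q)$.

For an additive category $\cC$, let $\V(\cC)$ be the monoid of isomorphism
classes of objects. Call a morphism \emph{split} if it is the direct sum of an
isomorphism and a zero morphism, for suitable decompositions of its domain and
codomain.

\begin{lemma}\label{lem:ring}
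Let $L$ be a field and $\cC$ an additive $L$-linear category in which every
morphism is split. If $[U]$ is an order-unit of $\V(\cC)$, then $\End(U)$ is a
unital regular $L$-algebra and $\V(\End(U))\cong\V(\cC)$.
\end{lemma}

\begin{proof}
Every morphism factors as $h=\iota\pi$, where $\iota$ has a left inverse
$\iota'$ and $\pi$ has a right inverse $\pi'$. Thus $h\pi'\iota'h=h$, and
$\End(U)$ is regular. If $h^2=h$, cancelling $\iota$ and $\pi$ gives
$\pi\iota=1$, so idempotents have images in $\cC$. Every object is a summand of
some $U^n$. Hence $\Hom(U,-)$ is an equivalence from $\cC$ onto the category of
finitely generated projective $\End(U)$-modules.
\end{proof}

\section{The algebras}\label{sect:algebras}

In this section we build the categories to which Lemma~\ref{lem:ring} will be
applied. Fix a field $L$, a unital regular $L$-algebra $R$ and a unital
$L$-algebra $H$.

\subsection{Definition of the category}
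A submodule of an $H$-module is \emph{cofinite} if it has finite codimension
over $L$. Finite intersections and inverse images of cofinite submodules are
cofinite. A \emph{germ} from $P$ to $P'$ is a homomorphism $P_0\to P'$ defined
on a cofinite submodule $P_0\subseteq P$, two of these being identified when
they agree on a cofinite submodule. Germs can be added and composed.

Let $\cP$ be a class of finitely generated projective $H$-modules that is closed
under isomorphisms, finite direct sums, direct summands and cofinite submodules.
Let $F$ be an exact $L$-linear functor from $H$-modules to $R$-modules. For
$P_0\subseteq P$ we regard $F(P_0)$ as a submodule of $F(P)$. We assume:
\begin{enumerate}[(G1)]
\item If $f\colon P\to P'$ is a homomorphism with $P,P'\in\cP$, then $f(P)$ is a
direct summand of a cofinite submodule of $P'$.
\item If $\dim_LS<\infty$, then $F(S)$ is finitely generated and projective.
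\item If $P\in\cP$ and $Z\subseteq F(P)$ is a finitely generated submodule, then
$Z\cap F(P_0)=0$ for some cofinite $P_0\subseteq P$.
\end{enumerate}

\begin{definition}
An object of the category $\cC_F$ is a pair $(P,W)$, where $P\in\cP$ and $W$ is
an $R$-module containing $F(P)$ such that $W/F(P)$ is finitely generated and
projective. A morphism $(P,W)\to(P',W')$ is a pair $(f,g)$, where $f$ is a germ
from $P$ to $P'$ and $g\colon W\to W'$ is an $R$-linear map that agrees with
$F(f)$ on $F(P_0)$ for some representative $f\colon P_0\to P'$.
\end{definition}

With componentwise operations, $\cC_F$ is an additive $L$-linear category. We
will use two immediate observations.
\begin{enumerate}[(O1)]
\item If $P_0\subseteq P$ is cofinite, then
$W/F(P_0)\cong W/F(P)\oplus F(P/P_0)$, because $F$ is exact and $W/F(P)$ is
projective. So $(P_0,W)$ is an object by (G2), and the identity maps of $P_0$
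and $W$ give an isomorphism $(P_0,W)\cong(P,W)$.
\item If $P=P_1\oplus P_2$ and $W=W_1\oplus W_2$ with $F(P_i)\subseteq W_i$,
then each $(P_i,W_i)$ is an object and $(P,W)$ is their direct sum. In
particular,
\[
(P,W)\cong(P,F(P))\oplus(0,W/F(P)).
\]
\end{enumerate}

\subsection{Regularity}

\begin{proposition}\label{prop:split}
Every morphism of $\cC_F$ is split.
\end{proposition}

\begin{proof}
Let $(f,g)\colon(P,W)\to(P',W')$ be a morphism. We first reduce to the case
$f=0$. By (O1) and (G1), we may shrink $P$ and $P'$ so that $f$ is defined on
all of $P$, $g$ extends $F(f)$, and $P'=f(P)\oplus P_2'$. As $f(P)$ is
projective, $P=P_1\oplus\ker f$ for some $P_1$. Since $F(P')$ is a summand of
$W'$, we can write $W'=F(f(P))\oplus W_2'$ with $F(P_2')\subseteq W_2'$. Put
$W_2=g^{-1}(W_2')$. The map $g$ sends $F(P_1)$ isomorphically onto $F(f(P))$ and
kills $F(\ker f)$. Hence $W=F(P_1)\oplus W_2$ and $F(\ker f)\subseteq W_2$. By
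(O2), $(f,g)$ is the direct sum of an isomorphism and the morphism
\[
(0,g|_{W_2})\colon(\ker f,W_2)\longrightarrow(P_2',W_2').
\]

So assume that $f=0$ and $g(F(P))=0$. Then $g(W)$ is finitely generated. Let $Z$
be its image under a projection of $W'$ onto $F(P')$, so that
$g(W)\cap F(P')\subseteq Z$. Applying (G3) to $Z$ and shrinking $P'$ by (O1), we
may assume that $g(W)\cap F(P')=0$. Now $g(W)$ embeds in the projective module
$W'/F(P')$, and its image is a summand because $R$ is regular. Therefore $g(W)$
is projective, and
\[
W=W_1\oplus\ker g,\qquad W'=g(W)\oplus W_3'
\]
for some $W_1$ and some $W_3'\supseteq F(P')$. By (O2), $(0,g)$ is the direct sum
of the isomorphism $(0,W_1)\to(0,g(W))$ and the zero morphism
$(P,\ker g)\to(P',W_3')$.
\end{proof}

\subsection{The monoid of the category}
Let $M_F$ be the quotient of $\V(\cP)\oplus\V(R)$ by the relations
\begin{equation}\label{eq:rel}
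[P]=[P_0]+[F(P/P_0)]\qquad(P\in\cP,\ P_0\subseteq P\text{ cofinite}).
\end{equation}
By exactness and (G2), $[F(-)]$ is additive on short exact sequences of
finite-dimensional modules. Taking a composition series of $P/P_0$, we see that
it is enough to impose \eqref{eq:rel} when $P/P_0$ is simple.

\begin{proposition}\label{prop:monoid}
$\V(\cC_F)\cong M_F$.
\end{proposition}

\begin{proof}
Send $[P]\in\V(\cP)$ to the class of $(P,F(P))$, and $[Y]\in\V(R)$ to the class
of $(0,Y)$. If $P_0\subseteq P$ is cofinite, then (O1) and (O2) give
\[
(P,F(P))\cong(P_0,F(P))\cong(P_0,F(P_0))\oplus(0,F(P/P_0)).
\]
So we obtain a homomorphism $\theta\colon M_F\to\V(\cC_F)$, which is surjective
by (O2).

To invert it, define the \emph{index} of an object by
\[
d(P,W)=[P]+[W/F(P)]\in M_F .
\]
By (O1) and \eqref{eq:rel}, $d(P_0,W)=d(P,W)$ for cofinite $P_0\subseteq P$. Let
$(f,g)\colon(P,W)\to(P',W')$ be an isomorphism with inverse $(f',g^{-1})$.
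Choose cofinite submodules $P_0\subseteq P$ and $P_0'\subseteq P'$ such that
$f'f$ is the identity on $P_0$, $ff'$ is the identity on $P_0'$, and $g$ agrees
with $F(f)$ on $F(P_0)$. Then $f$ is injective on $P_0$, and $f(P_0)$ is
cofinite because it contains $P_0'\cap(f')^{-1}(P_0)$. Moreover $g$ induces an
isomorphism $W/F(P_0)\cong W'/F(f(P_0))$. Hence
\[
d(P,W)=d(P_0,W)=d(f(P_0),W')=d(P',W').
\]
Thus $d$ defines a homomorphism $\V(\cC_F)\to M_F$. Since $d\theta$ is the
identity, $\theta$ is injective.
\end{proof}

\section{Building blocks}\label{sect:blocks}

We now choose $H$, $\cP$ and $F$ so that $M_F$ is a given free or graph
extension of $\V(R)$. Throughout, $L$ is infinite. For each of the elements
$c_i\in\V(R)$ that define the extension, fix a finitely generated projective
$R$-module $Y_i$ of class $c_i$. In both cases
\[
F(X)=\bigoplus_iX^{(i)}\otimes_LY_i,
\]
where the $X\mapsto X^{(i)}$ are exact $L$-linear functors from $H$-modules to
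vector spaces. Then $F$ is exact, and (G2) holds if $\bigoplus_iS^{(i)}$ is
finite-dimensional whenever $S$ is. A finitely generated submodule of $F(P)$
lies in $\bigoplus_iU_i\otimes_LY_i$ for some finite-dimensional subspaces
$U_i\subseteq P^{(i)}$, almost all zero. So for (G3) it suffices, given such
$U_i$, to find a cofinite $P_0\subseteq P$ with
\begin{equation}\label{eq:sep}
U_i\cap P_0^{(i)}=0\qquad\text{for all }i.
\end{equation}

\subsection{Free extensions}
Let $H=L[z]$ and let $\cP$ be the class of free modules of finite rank. It has
the required closure properties because $H$ is a principal ideal domain, and
$\V(\cP)$ is free on $p=[H]$. Choose distinct $\lambda_i\in L$ for
$i\in\Lambda$, and let $X^{(i)}$ be the localization of $X$ at the prime ideal
$(z-\lambda_i)$.

\begin{lemma}\label{lem:free}
These data satisfy {\rm(G1)--(G3)}, and
$M_F=\langle\V(R),\ p\mid p=p+c_i\ (i\in\Lambda)\rangle$.
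\end{lemma}

\begin{proof}
Given $f\colon P\to P'$, there is a basis $x_1,\dots,x_n$ of $P'$ such that
$f(P)$ is spanned by $x_1q_1,\dots,x_kq_k$ for some nonzero polynomials $q_j$.
Adjoining $x_{k+1},\dots,x_n$ gives a cofinite submodule, which proves (G1). If
$S$ is finite-dimensional, then $S^{(i)}$ is its generalized
$\lambda_i$-eigenspace, which proves (G2). Since
$\bigcap_n(z-\lambda_i)^nP^{(i)}=0$, condition \eqref{eq:sep} holds for
$P_0=P\prod_{U_i\ne0}(z-\lambda_i)^n$ with $n$ large.

If $P/P_0$ is simple, then $P_0$ and $P$ have the same rank $n\ge1$. The module
$F(P/P_0)$ is $Y_i$ when $P/P_0\cong H/(z-\lambda_i)$, and is zero when $P/P_0$
is not of this form. So the nontrivial relations \eqref{eq:rel} with $P/P_0$
simple are $np=np+c_i$ for $n\ge1$ and $i\in\Lambda$. These are equivalent to
the relations $p=p+c_i$.
\end{proof}

\subsection{Graph extensions}
Let $E$ be a row-finite graph. Let $H$ be the algebra of all formal series
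$\sum_\gamma\lambda_\gamma\gamma$, where $\lambda_\gamma\in L$ and $\gamma$ runs
over the finite paths of $E$, vertices included. The product is given by
concatenation, so that $s(e)e=e=er(e)$, and the unit is $\sum_vv$. Let $J$ be
the ideal of series in which every vertex has coefficient zero. Geometric series
show that $J$ lies in the Jacobson radical, and that $\End(vH)=vHv$ is local
with maximal ideal $vJv$. The modules $S_v=vH/vJ$ are one-dimensional and
pairwise nonisomorphic. Row-finiteness gives
\begin{equation}\label{eq:rad}
vJ=\bigoplus_{s(e)=v}eH\cong\bigoplus_{s(e)=v}r(e)H .
\end{equation}

Let $\cP$ consist of the modules isomorphic to finite direct sums of modules
$vH$. By the Krull--Schmidt theorem for modules with local endomorphism rings,
$\cP$ is closed under summands and $\V(\cP)$ is free on the elements $a_v=[vH]$.
For $P\in\cP$, \eqref{eq:rad} shows inductively that each $PJ^n$ is cofinite and
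lies in $\cP$. Also $\bigcap_nPJ^n=0$, since the series in $J^n$ involve only
paths of length at least $n$. Put $X^{(v)}=Xv$ for $v\in E^0$.

\begin{lemma}\label{lem:graph}
The class $\cP$ is closed under cofinite submodules, {\rm(G1)--(G3)} hold, and
\[
M_F=\Big\langle\V(R),\ a_v\ (v\in E^0)\ \Big|\
a_v=c_v+\sum_{s(e)=v}a_{r(e)}\ \ (v\in E^0)\Big\rangle .
\]
\end{lemma}

\begin{proof}
Let $P_0$ be a maximal submodule of $P\in\cP$. It contains $PJ$, so it is the
kernel of a surjection $\varphi\colon P\to S_v$ for some $v$. As
$\Hom(wH,S_v)=0$ for $w\ne v$, we can write $P=vH\oplus P_1$ with
$\varphi(vH)=S_v$. By projectivity, $\varphi|_{P_1}=\varphi h$ for some
$h\colon P_1\to vH$. Replacing $P_1$ by $\{x-h(x):x\in P_1\}$, we obtain
\begin{equation}\label{eq:max}
P=vH\oplus P_1,\qquad P_0=vJ\oplus P_1 .
\end{equation}
Hence $P_0\in\cP$. By induction on the codimension, all cofinite submodules of
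$P$ lie in $\cP$.

We prove (G1) by induction on the number of summands $vH$ of $P$. The case $f=0$
is trivial. Otherwise there is a largest $n$ with $f(P)\subseteq P'J^n$.
Replacing $P'$ by $P'J^n$, we may assume that $f(P)\not\subseteq P'J$. Then some
entry of the matrix of $f$, an element of $\Hom(vH,wH)=wHv$, lies outside $J$.
This forces $v=w$, and the entry is invertible in $vHv$. Row and column
operations put $f$ in the form
\[
1\oplus f_1\colon vH\oplus P_1\longrightarrow vH\oplus P_1',
\]
and the induction hypothesis applies to $f_1$.

The subspaces $Sv$ of a module $S$ are independent, which proves (G2). Condition
\eqref{eq:sep} holds for $P_0=PJ^n$ with $n$ large. Finally, $F(S_v)\cong Y_v$.
So by \eqref{eq:rad} and \eqref{eq:max}, the relations \eqref{eq:rel} with
$P/P_0$ simple are
\[
[P_1]+a_v=[P_1]+\sum_{s(e)=v}a_{r(e)}+c_v\qquad(v\in E^0,\ P_1\in\cP).
\]
They are equivalent to those with $P_1=0$.
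\end{proof}

\subsection{Realization for adaptable separated graphs}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
By Lemmas~\ref{lem:free} and~\ref{lem:graph} and
Proposition~\ref{prop:monoid}, the extension is isomorphic to $\V(\cC_F)$ for a
suitable $F$. It has an order-unit: $[R]+p$ in the free case, and $[R]+a_v$ for
any vertex $v$ in the graph case, since $E$ is strongly connected. Now apply
Proposition~\ref{prop:split} and Lemma~\ref{lem:ring}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Put $L=K(t)$. We show, by induction on the number of components, that
$M(E,C)\cong\V(R)$ for a unital regular $L$-algebra $R$. For the empty graph take
$R=0$. Otherwise, delete the vertices of a maximal component and the edges they
emit. No other edge ends at these vertices, so an adaptable separated graph
$(E',C')$ remains. Put $N=M(E',C')$ and compare presentations.
\begin{itemize}
\item If the deleted component is a free one $\{v\}$, then $M(E,C)$ is the free
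extension of $N$ with $p=a_v$ and $c_X=\sum_{e\in X,\ r(e)\ne v}a_{r(e)}$ for
$X\in C_v$.
\item If it is regular, then $M(E,C)$ is the graph extension of $N$ by that
component, where $c_v$ is the sum of the $a_{r(e)}$ over the edges $e$ that
start at $v$ and leave the component.
\end{itemize}
Theorem~\ref{ThmC} completes the induction.

Now choose finitely generated projective $R$-modules $P_v$ whose classes
correspond to the $a_v$, and form the $K$-algebra
\[
Q=\bigoplus_{v,w\in E^0}\Hom_R(P_w,P_v),
\]
in which $v$ denotes the identity of $P_v$. It is the directed union of the
regular rings $\End_R(\bigoplus_{v\in T}P_v)$, for $T\subseteq E^0$ finite, so it
is regular. Sending an idempotent matrix over $Q$ to its image defines an
injective homomorphism $\V(Q)\to\V(R)$ with $[v]\mapsto[P_v]$. It is surjective
because the $[P_v]$ generate $\V(R)$. Hence $a_v\mapsto[v]$ is an isomorphism
$M(E,C)\to\V(Q)$.
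\end{proof}

As in \cite{ABP20}, the relations of $M(E,C)$ are implemented by edges. For
$X\in C_v$, choose an isomorphism $\bigoplus_{e\in X}P_{r(e)}\to P_v$. Call its
components $e$, and those of its inverse $e^*$. These elements of $Q$ satisfy
$e^*e'=\delta_{e,e'}r(e)$ for $e,e'\in X$ and $v=\sum_{e\in X}ee^*$. So the
isomorphism of Theorem~\ref{ThmA} is induced by a homomorphism to $Q$ from the
Leavitt path algebra $L_K(E,C)$ of \cite{AG12}.

\section{Finitely generated refinement monoids}\label{sect:monoids}

Theorem~\ref{ThmB} could now be deduced from Theorem~\ref{ThmA} and \cite{ABP}.
The following proposition gives it directly. By a maximal order-ideal we mean a
maximal proper one.

\begin{proposition}\label{prop:structure}
Let $M$ be a finitely generated refinement monoid and $N$ a maximal order-ideal.
Then $M$ is isomorphic to a free extension or a graph extension of $N$.
\end{proposition}

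\begin{proof}
Call the elements of $M\setminus N$ \emph{large}. A sum is large exactly when one
of its terms is. If $y$ is large, the elements that lie below some $my+u$, with
$m\ge1$ and $u\in N$, form an order-ideal properly containing $N$, hence all of
$M$. By refinement, every $x\in M$ is therefore a sum of elements below $y$ and
an element of $N$. In particular, any two large elements $x,y$ have a large
common lower bound. Fix a finite generating set of $M$, and let $p$ be a large
lower bound for its large members. Then
\begin{itemize}
\item $p\le x$ for every large $x$, and
\item $M$ is generated by $N$ and $A=\{x\in M:x\le p\}$.
\end{itemize}

\smallskip
\noindent\emph{Case 1: $2p\not\le p$.} Whenever $p$ is written as a sum, exactly
one term is large, and that term has the form $p+u$ with $u\in N$; otherwise we
would have $2p\le p$. So $N$ and $p$ generate $M$. The set
$T=\{c\in N:p+c=p\}$ is countable, and the free extension
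\[
M'=\langle N,\ p\mid p=p+c\ \ (c\in T)\rangle
\]
maps onto $M$. To see that this map is injective, suppose that $np+x=mp+y$ in
$M$, with $x,y\in N$. Take a refinement matrix with row sums $p,\dots,p,x$ and
column sums $p,\dots,p,y$. The last row and the last column contain no large
entry, and every other row and column contains exactly one. Hence $m=n$. Replace
each large entry $p+u$ by $u$. The new matrix has entries in $N$, row sums
$r_1,\dots,r_n,x$ and column sums $s_1,\dots,s_n,y$, where $r_i,s_j\in T$. Adding
all its entries gives $x+\sum r_i=y+\sum s_j$ in $N$. So, in $M'$,
\[
np+x=np+x+\sum r_i=np+y+\sum s_j=np+y .
\]

\smallskip
\noindent\emph{Case 2: $2p\le p$.} Now $A$ is an order-ideal, and
$G=A\setminus N$ is a subsemigroup with $G+A\subseteq G$. If $g,h\in G$, then
$g+p\le2p\le p\le h$, so $h=g+(p+x)$ for some $x$, and $p+x\in G$. Thus $G$ is a
group. Let $\varepsilon$ be its neutral element, and list its elements as
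$g_0,g_1,\dots$, allowing repetitions.

A \emph{word} is a formal sum of an element of $A\cap N$ and finitely many
letters from $v_0,v_1,\dots$, again with repetitions allowed. It has a
\emph{value} in $A$, obtained by substituting $g_n$ for $v_n$. Every element of
$A$ is a value, and the value of a word lies in $G$ exactly when the word
contains a letter. Call a word \emph{null} if its value is $\varepsilon$, and
list the null words as $\rho_0,\rho_1,\dots$. Since $G$ is a group, we can choose
for each $n\ge0$ a null word $w_{2n}$ containing $v_0$, $v_{2n+1}$ and
$v_{2n+2}$. Put $w_{2n+1}=w_{2n}+\rho_n$ and
\[
M'=\langle N,\ v_0,v_1,\dots\mid v_n=v_n+w_n\ \ (n\ge0)\rangle .
\]
This is a graph extension of $N$: the vertex $v_n$ emits one edge for each
occurrence of a letter in $v_n+w_n$, and the graph is strongly connected because
$w_n$ contains $v_0$ and $v_{n+1}$. Since $g_n+\varepsilon=g_n$, substitution
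defines a homomorphism $\pi\colon M'\to M$. It is onto because $N$ and $A$
generate $M$.

We claim that two words $\alpha,\beta$ with the same value are equal in $M'$.
This is clear if they contain no letter, so assume that both contain one. In $M'$
we have $v_n\le v_m$, and hence $v_m+w_n=v_m$, for all $m,n$. It follows that
\[
v_m+\rho_n=v_m+w_{2n}+\rho_n=v_m+w_{2n+1}=v_m .
\]
So $\alpha$ and $\beta$ absorb every null word. Choose $k$ such that $g_k$ is the
inverse in $G$ of their common value. Then $\alpha+v_k$ and $\beta+v_k$ are null,
and $\alpha=\alpha+(\beta+v_k)=\beta+(\alpha+v_k)=\beta$ in $M'$, as claimed.

Every element of $M'$ is the sum of a word and an element of $N$. Suppose that
$\pi(\alpha)+x=\pi(\beta)+y$, with $\alpha,\beta$ words and $x,y\in N$.
Refinement gives
\[
\pi(\alpha)=z_{11}+z_{12},\quad x=z_{21}+z_{22},\quad
\pi(\beta)=z_{11}+z_{21},\quad y=z_{12}+z_{22},
\]
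where necessarily $z_{11}\in A$, $z_{12},z_{21}\in A\cap N$ and $z_{22}\in N$.
Let $\gamma$ be a word with value $z_{11}$. By the claim, $\alpha=\gamma+z_{12}$
and $\beta=\gamma+z_{21}$ in $M'$. Therefore
$\alpha+x=\gamma+z_{12}+z_{21}+z_{22}=\beta+y$ in $M'$, and $\pi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We realize $M$ by a unital regular algebra over $L=K(t)$, by induction on the
size of a finite generating set. For $M=0$ take $R=0$. Let $M\ne0$. Each
order-ideal is generated by the generators of $M$ that it contains, so there are
finitely many order-ideals. As $M$ is conical, $\{0\}$ is a proper one, so there
is a maximal order-ideal $N$. It is a conical refinement monoid with fewer
generators, and is therefore realized by a unital regular $L$-algebra. By
Proposition~\ref{prop:structure} and Theorem~\ref{ThmC}, so is $M$.
\end{proof}

\end{document}
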